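# Existential and universal plane-walking automata are incomparable: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellouin de Menibus and Perrotin proved that existential and universal plane-walking automata define incomparable classes of subshifts. We give a short, self-contained proof using two new separating subshifts. One direction takes a shortest rejecting walk. The other counts the ways to put three marks on a torus.

## 1. The theorem, previous work, and what is new

Plane-walking automata were introduced, in deterministic form, by Salo and Törmä [4]. They adapt the four-way automata of Blum and Hewitt [1] to infinite configurations. Hellouin de Menibus and Perrotin [2] added existential and universal branching. Write $\Delta_1$, $\Sigma_1$ and $\Pi_1$ for the classes of subshifts defined by deterministic, existential and universal automata. The main theorem of [2] is the following.

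**Theorem.** $\Sigma_1\not\subseteq\Pi_1$ and $\Pi_1\not\subseteq\Sigma_1$. Consequently $\Delta_1\subsetneq\Sigma_1$ and $\Delta_1\subsetneq\Pi_1$.

**Previous proofs.** The only earlier proof I know is the one in [2].

- For $\Sigma_1\not\subseteq\Pi_1$, it uses the "cone labyrinth" subshift [2, §4.3] and a lemma on intersection with subshifts of finite type. It decomposes a rejecting branch into stays and crossings, pumps all the crossings to a common width, tracks the resulting vertical offsets, and builds a new configuration around the pumped branch.
- For $\Pi_1\not\subseteq\Sigma_1$, it uses the "sunny side up" subshift [2, §4.2]. It constructs an accepting branch from every cell of a forbidden configuration. This takes two families of pumping vectors, a case distinction on collinearity, and a geometric analysis of bands and cones.

Section 5.3 of [2] also sketches a route through the rectangle languages of Kari and Moore [3], but its authors explicitly do not vouch for it.

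**What is new.** The contribution here is a simpler proof of both directions.

- For $\Sigma_1\not\subseteq\Pi_1$, no walk is lengthened and nothing is rebuilt. A shortest rejecting walk sees boundedly many cells of a wall, so we erase the rest of that wall.
- For $\Pi_1\not\subseteq\Sigma_1$, a count replaces the geometric cases. There are about $n^6$ ways to put three marks on an $n\times n$ torus, and the automaton can reject only $O(n^5)$ of them.

The proof uses no outside result. Since the separating subshifts are different, it makes no claim about the two particular examples of [2].

**Borrowed ideas.** Our first subshift is a stripped-down cone labyrinth, and the idea of opening an exit that a rejecting walk never visits comes from [2]. The observation that repeating a short cycle on a blank background moves the head along one of finitely many lines is used in [4] and [2]. Adding marks one at a time along a run appears in a decidability proof in [4].

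## 2. Definitions

We use the model of [2]. A *configuration* is a map $x:\mathbb Z^2\to\Gamma$, where $\Gamma$ is a finite alphabet. An *automaton* consists of:

- a finite set $V$ of states, with labels $D:V\to\Gamma$;
- for each letter $a$, one initial state $i_a$, labelled $a$;
- a finite set $E$ of edges $(v,v',d)$, where $v,v'\in V$ and $d\in\mathbb Z^2$ is the *direction* of the edge.

A *walk on $x$ from the cell $k$* is a finite or infinite sequence $(p_0,v_0),(p_1,v_1),\dots$ of cells and states such that:

- $p_0=k$ and $v_0$ is initial;
- $D(v_j)=x(p_j)$ for every $j$;
- each step follows an edge $(v_j,v_{j+1},d)$ with $p_{j+1}=p_j+d$.

A finite walk is *stuck* if it cannot be extended.

An **existential** automaton accepts $x$ if there is an infinite walk on $x$ from every cell. A **universal** automaton accepts $x$ if no walk on $x$ is stuck. These are the acceptance conditions of [2] when all quantifiers are $\exists$, or all are $\forall$. The configurations accepted by an automaton form a subshift, and the subshifts obtained in these two ways form the classes $\Sigma_1$ and $\Pi_1$.

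An automaton is **deterministic** if at most one move is ever available. The two acceptance conditions then agree, so $\Delta_1\subseteq\Sigma_1\cap\Pi_1$.

Two facts are immediate from the definitions.

1. A walk remains a walk if we change cells that it does not visit.
2. A stuck walk ending at $p$ remains stuck if, in addition, we do not change the cells $p+d$, where $d$ ranges over the directions. There are at most $|E|$ such cells.

## 3. An existential subshift that is not universal

Let $X\subseteq\{0,1\}^{\mathbb Z^2}$ be the set of configurations in which **every 1 can escape**. This means that each cell containing 1 starts an infinite path, with steps $(1,0)$ and $(0,1)$, all of whose later cells contain 0.

**Proposition 1.** $X\in\Sigma_1\setminus\Pi_1$.

*Proof.* Take the states $i_0$, $i_1$ and a third state $s$ labelled 0. Give $i_0$ a loop of direction $(0,0)$. Add edges $i_1\to s$ and $s\to s$ in each of the directions $(1,0)$ and $(0,1)$. This existential automaton accepts exactly $X$.

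Suppose that a universal automaton accepts exactly $X$, and put $n=|V|+|E|$. Let $L_m$ be the diagonal $\{(i,j):i+j=m\}$. Let $x$ be 1 on $L_0\cup L_n$ and 0 elsewhere. The 1s on $L_0$ cannot escape, so $x\notin X$ and some walk on $x$ is stuck. Take a shortest stuck walk.

This walk does not visit $L_n$ twice in the same state. Indeed, suppose it does so at $p$ and later at $p'$. Delete the steps between these two visits and translate the rest of the walk by $p-p'$. This translation preserves $x$, so we get a shorter stuck walk, which is impossible.

The walk therefore visits at most $|V|$ cells of $L_n$, and its being stuck depends on at most $|E|$ further cells. Change all other cells of $L_n$ to 0. The walk is still stuck, so the new configuration $x'$ is rejected.

But $x'$ has at most $n$ ones on $L_n$. A 1 on $L_0$ can reach $n+1$ different cells of $L_n$, so it escapes through one of them. A 1 on $L_n$ has nothing in its way. Hence $x'\in X$, a contradiction. ∎

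## 4. A universal subshift that is not existential

Let $Y\subseteq\{0,1,2,3\}^{\mathbb Z^2}$ be the set of configurations in which **at least one of the letters 1, 2, 3 does not occur**.

**Proposition 2.** $Y\in\Pi_1\setminus\Sigma_1$.

*Proof.* Consider the automaton that moves freely by unit steps, remembers the set of letters it has seen, and has no move once it has seen all of 1, 2, 3. As a universal automaton, it accepts exactly $Y$.

Suppose that an existential automaton accepts exactly $Y$. We run it on the torus $(\mathbb Z/n\mathbb Z)^2$, identifying configurations on the torus with their periodic extensions to the plane. Walks project to the torus and lift back to the plane, so acceptance is unchanged.

A *placement* is a configuration on the torus with exactly one 1, one 2 and one 3, called its *marks*, and 0 elsewhere. There are $n^2(n^2-1)(n^2-2)$ placements, and none belongs to $Y$. So each placement is *rejected at* some cell $k$, meaning that it has no infinite walk from $k$.

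Let $B\subseteq\mathbb Z^2$ be the set of sums of at most $|V|$ directions, allowing repetitions and the empty sum. This finite set does not depend on $n$. Put $\ell=4|B|^2n$.

**Step 1. If a placement is rejected at $k$, its walks from $k$ visit at most $\ell$ cells in total.**

Let $M$ consist of $k$ and the three marked cells. It suffices to show that the last cell $q$ of any walk from $k$ has the form

$$q=m-tu+b,\qquad m\in M,\quad u,b\in B,\quad 0\le t<n. \tag{$*$}$$

Look at the last $|V|$ steps of the walk, or at the whole walk if it is shorter. If this part visits $M$, then $(*)$ holds with $t=0$.

Otherwise it has $|V|$ steps and reads only 0s, so it contains a nonempty piece that begins and ends in the same state. Let $u\in B$ be the displacement of this piece. Repeating the piece forever must run into a mark, since there is no infinite walk from $k$. Thus $c+tu=m$ for some cell $c$ of the piece, some marked cell $m$ and some integer $t$, which we may reduce modulo $n$. As $q\in c+B$, this gives $(*)$.

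**Step 2. At most $27(\ell+1)^3$ placements are rejected at a given cell $k$.**

For each torus configuration $y\in Y$, fix an infinite walk $\gamma_y$ on $y$ from $k$. Let $F(y)$ be the set of the first $\ell+1$ distinct cells that it visits, or all of them if there are fewer.

Let $z$ be a placement rejected at $k$, and let $y$ be obtained from $z$ by erasing one or more marks. Then $y\in Y$. The walk $\gamma_y$ must visit an erased cell, since otherwise it would be an infinite walk on $z$. Before its first such visit it is a walk on $z$, so by Step 1 it has covered at most $\ell$ cells. Hence *one of the erased marks lies in $F(y)$*.

It follows that $z$ can be built from the all-zero configuration in three rounds. In each round we have a current configuration $y$, choose a cell of $F(y)$, and write 1, 2 or 3 there. The set $F(y)$ depends only on $k$ and $y$, so each round offers at most $3(\ell+1)$ choices. This proves Step 2.

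Summing over the $n^2$ cells $k$ gives

$$n^2(n^2-1)(n^2-2)\;\le\;27\,n^2\,\bigl(4|B|^2n+1\bigr)^3 .$$

The left side has degree 6 in $n$ and the right side has degree 5. This is a contradiction for large $n$. ∎

**Proof of the Theorem.** Propositions 1 and 2 give the two non-inclusions. Since $\Delta_1\subseteq\Sigma_1\cap\Pi_1$, they also give $X\in\Sigma_1\setminus\Delta_1$ and $Y\in\Pi_1\setminus\Delta_1$. ∎

## 5. Remarks

These extensions are not needed for the Theorem.

**Higher dimensions.** Both proofs work on $\mathbb Z^d$ for every $d\ge2$. In Section 3, use the $d$ standard basis vectors as steps, and let $L_m$ be the set of cells with coordinate sum $m$. A cell of $L_0$ still reaches at least $n+1$ cells of $L_n$. In Section 4, Steps 1 and 2 are unchanged, and the final count compares about $n^{3d}$ placements with $O(n^{d+3})$ rejected ones.

**Two letters suffice.** The subshift $X$ is already binary. Replace $Y$ by the set of binary configurations that omit at least one of the horizontal words $010$, $0110$, $01110$. A universal automaton can move freely, record which of these words it has read from left to right, and get stuck once it has read all three.

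For the lower bound, take $n\ge5$ and let the marks be horizontal runs of 1s of lengths 1, 2 and 3, in three distinct rows. There are $n^4(n-1)(n-2)$ placements. Step 1 holds with $\ell=7|B|^2n$, since now $|M|\le7$. In Step 2, a missing run is specified by a cell of $F(y)$ together with which of the six 1s occupies it. Each round offers at most $6(\ell+1)$ choices, so again only $O(n^5)$ placements are rejected.

**Finite intersections.** Steps 1 and 2 use only that the automaton accepts every configuration of $Y$. Each such existential automaton therefore rejects only $O(n^5)$ placements, and finitely many of them cannot reject all placements. So $Y$ is not even a finite intersection of subshifts in $\Sigma_1$.

## References

[1] M. Blum and C. Hewitt, *Automata on a 2-dimensional tape*, 8th Annual Symposium on Switching and Automata Theory, 1967, 155–160.

[2] B. Hellouin de Menibus and P. Perrotin, *Subshifts defined by nondeterministic and alternating plane-walking automata*, STACS 2025, LIPIcs 327. arXiv:2409.08024.

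[3] J. Kari and C. Moore, *Rectangles and squares recognized by two-dimensional automata*, in *Theory Is Forever*, LNCS 3113, 2004, 134–144.

[4] V. Salo and I. Törmä, *Plane-walking automata*, AUTOMATA 2014, LNCS 8996, 135–148. arXiv:1408.6701.
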